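\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[a4paper,left=25mm,right=25mm,top=22mm,bottom=23mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\sD}{\mathscr D}
\newcommand{\bT}{\mathbf T}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

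\begin{document}
\title[A Bochner inequality for Riesz transforms]{A Bochner inequality for Riesz transforms in every codimension and Sobolev estimates without smallness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the divergence of the $n$-dimensional Riesz transform of a
positive measure in $\R^d$, taken along an arbitrary field of $n$-planes,
has nonnegative mean and dominates a curvature energy. No flatness, growth
or regularity is assumed, and both the constant and the order of the kernel
are sharp. In codimension one this is the integrated subharmonicity of the
squared modulus of the Riesz transform. In higher codimension, where
subharmonicity fails, it comes from a positive definite kernel on the
Grassmannian. It follows that the Riesz transform controls the curvature of
every weighted submanifold with a dimensional constant, and that
reflectionless measures with $p$-integrable mean curvature obey a universal
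curvature bound. On Lipschitz graphs of arbitrary slope, the $\dot H^{1/2}$
norm of the Riesz field is comparable to that of the graph gradient and the
density. We also show that Riesz capacities of order at most $n-1$ do not
increase under mean curvature flow in any codimension.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

Fix integers $1\le n<d$ and write $m=d-n$. We study the Riesz transform
$\cR^n\mu=K_n*\mu$ of a positive measure, where
\[
 K_n(z)=\frac{z}{|z|^{n+1}},\qquad z\in\R^d\setminus\{0\}.
\]
A measure is reflectionless if $\cR^n\mu$ is constant $\mu$-almost
everywhere in the weak sense of Definition~\ref{def:reflectionless}. It is
flat if it is a multiple of $\cH^n$ on an $n$-plane. The following question
is due to Jaye--Nazarov \cite[Question~1.2]{JNII} in the Ahlfors regular
case and to Tolsa \cite[Question~4.10]{TolsaICM} in general.

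\begin{flushleft}
\textbf{Problem.} Is every reflectionless measure with polynomial
$n$-growth flat?
\end{flushleft}

Chen--Liu--Liu \cite{CLL} answer it under conditions at infinity. They also
study its quantitative form, which asks how much of the geometry of $\mu$
is controlled by the values of $\cR^n\mu$ on $\supp\mu$. Their estimate for
the gradient of a graph requires small slope, as does the earlier one of
Tolsa \cite{Tolsa2008}.

Away from the flat regime, the main source of positivity in codimension one
is that $|\cR^n\mu|^2$ is subharmonic off the support. For a smooth density
on a closed hypersurface $M$, integrating Bochner's formula gives
\begin{equation}\label{eq:codim-one}
 \int\dv_M(\pv\cR^n\mu)\,d\mu
 =\frac1{2|\mathbb S^n|}\int_{\R^{n+1}\setminus M}|D\cR^n\mu|^2\ge0.
\end{equation}
In higher codimension $\cR^n\mu$ is not harmonic and $|\cR^n\mu|^2$ is not
subharmonic. We prove that the left side of \eqref{eq:codim-one} is
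nevertheless positive and coercive, for all $n$ and $d$.

This yields quantitative estimates with no smallness assumption. It does
not settle the Problem. For reflectionless measures we obtain the curvature
bound and the rigidity statement of Theorem~\ref{thm:reflectionless}.

\subsection{A sharp inequality for the tangential divergence}
For $\alpha,\eps>0$ put
\[
 K_{\alpha,\eps}(z)=\frac{z}{(|z|^2+\eps^2)^{(\alpha+1)/2}},\qquad
 \cR^\alpha_\eps\mu=K_{\alpha,\eps}*\mu .
\]
We identify a plane $S\in G(d,n)$ with the orthogonal projection onto it.
An $n$-varifold is a positive Radon measure $V$ on $\R^d\times G(d,n)$. Its
weight $\mu$ is its projection to $\R^d$, and its first variation is
\[
 \delta V(F)=\int\dv_SF(y)\,dV(y,S),\qquad \dv_SF=\tr(S\,DF).
\]
Any measure together with any Borel field of $n$-planes defines a varifold.
The planes need not be tangent to the measure in any sense.

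Let $\Lambda^kS$ be the orthogonal projection of $\Lambda^k\R^d$ onto the
$k$-vectors of $S$, and let $\iota_\xi$ be contraction with $\xi$. For a
finite, possibly signed, $V$ define the \emph{curvature energy}
\begin{equation}\label{eq:energy}
 \sD_{\alpha,\eps}(V)=\sum_{k=1}^nw_k\int_{\R^d}
 |\widehat V_k(\xi)|^2\lambda_{\alpha,\eps}(\xi)\,d\xi,\qquad
 \widehat V_k(\xi)=\int e^{-i\xi\cdot y}\,\iota_\xi\Lambda^kS\,dV(y,S).
\end{equation}
The norm is the Hilbert--Schmidt norm, $1/w_k=n\binom{n-1}{k-1}$, and
$\lambda_{\alpha,\eps}>0$ is the multiplier \eqref{eq:lambda}. We write
$\sD=\sD_{n,0}$, for which
\[
 \lambda_{n,0}(\xi)=\gamma_{n,d}|\xi|^{-2\kappa},\qquad \kappa=\frac{m+1}2 .
\]
Up to a unimodular factor, $\widehat V_1$ is the Fourier transform of
$\delta V$. For a weighted submanifold, $\widehat V_n$ encodes the gradient
of the density and the whole second fundamental form. Thus $\sD(V)$ is the
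squared norm of these quantities in $\dot H^{-\kappa}(\R^d)$, which
corresponds to $\dot H^{-1/2}$ on the submanifold.

\begin{theorem}\label{thm:main}
Let $0<\alpha\le n$ and $\eps>0$. Every finite $n$-varifold $V$ in $\R^d$,
with weight $\mu$, satisfies
\begin{equation}\label{eq:main}
 \int\dv_S\cR^\alpha_\eps\mu(y)\,dV(y,S)\ \ge\ \sD_{\alpha,\eps}(V)\ \ge\ 0 .
\end{equation}
The first inequality is an equality when the plane $S$ is constant. For
every $\alpha>n$ there is a finite $n$-varifold for which the left side is
negative.
\end{theorem}

Let $\ell_1\le\dots\le\ell_d$ be the eigenvalues of the symmetric matrix
$D\cR^n_\eps\mu$. The pointwise inequality
$\ell_1+\dots+\ell_{n+1}\ge0$ is elementary, while $\ell_1+\dots+\ell_n$
takes both signs. Choosing for $S$ the span of the first $n$ eigenvectors,
we obtain from Theorem~\ref{thm:main} that
\[
 \int(\ell_1+\dots+\ell_n)\,d\mu\ge0
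 \quad\text{for every finite positive measure }\mu .
\]
So one dimension is gained on average. This is the gain that applications
need, because the restriction of $\cR^n\mu$ to an $n$-dimensional set
determines only $n$ of its derivatives.

\subsection{Curvature bounds and reflectionless measures}
Let $\|F\|_*^2=(2\pi)^{-2d}\int|\widehat F|^2\lambda_{n,0}^{-1}\,d\xi$.
This is a multiple of the squared $\dot H^\kappa(\R^d)$ norm. Recall that
$H^{1/2}$ is the trace space of $H^\kappa(\R^d)$ on a closed
$n$-dimensional submanifold.

\begin{theorem}\label{thm:universal}
Let $M\subset\R^d$ be a smooth embedded $n$-dimensional submanifold, let
$0\le g\in C_c^\infty(M)$, and let $V$ be the varifold given by
$\mu=g\,\cH^n|_M$ and the tangent planes of $M$. If
$F\in C_c\cap H^\kappa(\R^d;\R^d)$ equals $\pv\cR^n\mu$ on $\supp\mu$, then
\[
 \sD(V)\le n\,\|F\|_*^2 .
\]
\end{theorem}

The constant does not depend on the topology of $M$, on its Ahlfors
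regularity or flatness, or on any bound for $g$.

We next localize this estimate. Fix $\chi\in C_c^\infty(B(0,2))$ with
$0\le\chi\le1$ and $\chi=1$ on $B(0,1)$. Given a center $y_0$, put
\[
 \chi_r(y)=\chi\Bigl(\frac{y-y_0}r\Bigr),\qquad
 \mathcal I(R)=\iint_{B(y_0,R)^2}\frac{d\mu(y)\,d\mu(z)}{|y-z|^{n-1}} .
\]
A varifold has mean curvature $H$ if $\delta V(F)=-\int H\cdot F\,d\mu$ for
all $F\in C_c^1$. Here $H$ includes the logarithmic gradient of the
density. For example, a smooth surface with boundary, whose density is a
smooth positive multiple of the square root of a defining function, has
$H\in L^p_{\rm loc}(\mu)$ for $p<3/2$.

\begin{theorem}\label{thm:reflectionless}
Let $n\ge2$ and let $\mu$ be reflectionless, with growth constant $A_0$.
Suppose that $\mu$ is the weight of an $n$-varifold $V$ with mean curvature
$H\in L^p_{\rm loc}(\mu)$ for some $p>1$. Then, for all $y_0$ and $r>0$,
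\begin{equation}\label{eq:local}
 \sD(\chi_rV)\le Cr^{n-1}\sup_{R\ge r}\frac{\mathcal I(R)}{R^{n+1}}
 \le C'A_0^2\,r^{n-1},
\end{equation}
where $C,C'$ depend only on $n,d,\chi$. If $\mathcal I(R)=o(R^2)$ as
$R\to\infty$, then $\mu=0$.
\end{theorem}

The assumption on $H$ is qualitative: no norm of $H$ appears in
\eqref{eq:local}. Within this class, the last assertion strengthens the
non-existence of reflectionless measures with $\mathcal I(\infty)<\infty$
\cite[Section~10]{JNII}.

\subsection{Sobolev stability on graphs of arbitrary slope}
For $\varphi:\R^n\to\R^m$ and $a=1+\rho$ put $X(x)=(x,\varphi(x))$ and
$\mu=X_\#(a\,dx)$. The Riesz field on the graph is
\begin{equation}\label{eq:field}
 \bT(\varphi,\rho)(x)=\pv\int_{\R^n}K_n\bigl(X(x)-X(x-z)\bigr)\,a(x-z)\,dz,
\end{equation}
with radial truncations in $z$ at zero and at infinity; see
Lemma~\ref{lem:upper}. This is the normalized field of \cite{CLL}, since
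the flat background subtracted there is odd in $z$. Write
\[
 [u]_{1/2}^2=\iint_{\R^n\times\R^n}\frac{|u(x)-u(x')|^2}{|x-x'|^{n+1}}\,dx\,dx' .
\]

\begin{theorem}\label{thm:graph}
Let $\varphi\in H^{3/2}(\R^n;\R^m)$ and $\rho\in H^{1/2}(\R^n)$ satisfy
\begin{equation}\label{eq:class}
 \Lip(\varphi)\le L,\qquad 0<c_0\le1+\rho\le C_0,
\end{equation}
where $L,c_0,C_0$ are arbitrary. Then
\begin{equation}\label{eq:graph}
 C^{-1}\bigl([D\varphi]_{1/2}+[\rho]_{1/2}\bigr)
 \le[\bT(\varphi,\rho)]_{1/2}
 \le C\bigl([D\varphi]_{1/2}+[\rho]_{1/2}\bigr),
\end{equation}
with $C$ depending only on $n,d,L,c_0,C_0$.
\end{theorem}

\subsection{Relation to previous work and organization}
The closest estimates are \cite[Theorem~1.3]{Tolsa2008}, in $L^2$, and
\cite[Theorem~1.4]{CLL}, in $H^s$ for integers $s>n/2$. Both perturb the
flat operator. Tolsa asks in \cite{Tolsa2008} whether his lower bound holds
for large slope. Theorem~\ref{thm:graph} proves the corresponding statement
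for the full transform half a derivative higher; we do not treat $L^2$
itself. The large-slope energy estimate in \cite{CLL} controls
$[\varphi]_{1/2}$, which is one derivative below \eqref{eq:graph}, and does
not control the density.

In codimension one, Mitrea--Mitrea--Verdera \cite{MMV} use Clifford analysis
to recover H\"older regularity of the normal from the Riesz transform.
Maximum principles are essential in \cite{ENV,NToV}, and \cite{NToV} names
their absence as the main obstacle in higher codimension. The preprint
\cite{OpenAI} on the David--Semmes problem avoids this obstacle by
compactness and propagation of flatness for Ahlfors regular measures. We do
not use its results.

The pointwise inequality $\ell_1+\dots+\ell_{n+1}\ge0$ is the known
plurisubharmonicity of Riesz kernels \cite{HL}. It gives the sign of the
left side of \eqref{eq:main} for $\alpha\le n-1$. Our key lemma can be read
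as a coupling of Brownian motions in different planes. Neel \cite{Neel}
couples two such motions on minimal surfaces in $\R^3$ in order to bring
them together. Here all planes have to be coupled at once, so that the
particles stay apart.

Section~\ref{sec:prelim} writes the curvature energy as a double integral.
Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and
Section~\ref{sec:curvature} proves Theorems~\ref{thm:universal}
and~\ref{thm:reflectionless}. Theorem~\ref{thm:graph} is proved in
Section~\ref{sec:graph}. Section~\ref{sec:geometric} contains consequences
for mean curvature flow and for stationary varifolds.

\section{Preliminaries}\label{sec:prelim}
In this section we compute the kernel of the quadratic form
\eqref{eq:energy} in terms of the principal angles between two planes. We
then recall the weak form of reflectionlessness. Our convention is
$\widehat f(\xi)=\int e^{-i\xi\cdot y}f(y)\,dy$.

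\subsection{The derivative of the kernel}
Differentiation gives the symmetric, even matrix function
\begin{equation}\label{eq:DK}
 DK_{\alpha,\eps}(z)=(|z|^2+\eps^2)^{-(\alpha+1)/2}
 \Bigl(I-(\alpha+1)\frac{z\otimes z}{|z|^2+\eps^2}\Bigr).
\end{equation}
Put $b_\alpha=1/(2\Gamma(\frac{\alpha+1}2))$. Then
$K_{\alpha,\eps}(z)=-b_\alpha\int_0^\infty
t^{(\alpha-3)/2}e^{-t\eps^2}\nabla e^{-t|z|^2}\,dt$. Inserting the Fourier
representation of the Gaussian, we obtain
\begin{equation}\label{eq:DK-Fourier}
 DK_{\alpha,\eps}(z)=\int_{\R^d}\xi\otimes\xi\;e^{i\xi\cdot z}
 \lambda_{\alpha,\eps}(\xi)\,d\xi,
\end{equation}
where
\begin{equation}\label{eq:lambda}
 \lambda_{\alpha,\eps}(\xi)=b_\alpha\int_0^\infty
 t^{(\alpha-3)/2}(4\pi t)^{-d/2}e^{-t\eps^2-|\xi|^2/(4t)}\,dt .
\end{equation}
For $\eps>0$ the function $|\xi|^2\lambda_{\alpha,\eps}$ is integrable. As
$\eps\downarrow0$, $\lambda_{n,\eps}$ increases to
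$\gamma_{n,d}|\xi|^{-2\kappa}$. Hence $\sD_{n,\eps}(V)$ increases to
$\sD(V)\in[0,\infty]$.

\subsection{Principal angles and the curvature energy}
Let $S,S'\in G(d,n)$. The singular value decomposition provides orthonormal
bases $(e_i)$ of $S$ and $(f_i)$ of $S'$ with
\[
 e_i\cdot f_j=c_i\delta_{ij},\qquad 0\le c_i\le1 .
\]
Put $s_i^2=1-c_i^2$ and
\begin{equation}\label{eq:pi}
 \pi(t)=\prod_{j=1}^n(1-ts_j^2),\qquad
 \pi_i(t)=\prod_{j\ne i}(1-ts_j^2),\qquad
 g_i=c_i\int_0^1\pi_i(t)\,dt .
\end{equation}
Let $G(S,S')$ be the symmetric matrix determined by
\begin{equation}\label{eq:G}
 \xi\cdot G(S,S')\xi=\sum_{k=1}^nw_k
 \langle\iota_\xi\Lambda^kS,\iota_\xi\Lambda^kS'\rangle .
\end{equation}
It is continuous and symmetric in the pair $(S,S')$.

\begin{lemma}\label{lem:kernel}
We have $G(S,S')=\frac12\sum_ig_i(e_i\otimes f_i+f_i\otimes e_i)$. In
particular $G(S,S)=S$. For every finite signed measure $V$ on
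$\R^d\times G(d,n)$ and every $\eps>0$,
\begin{equation}\label{eq:energy-kernel}
 \sD_{\alpha,\eps}(V)=\iint\tr\bigl(G(S,S')\,DK_{\alpha,\eps}(y-z)\bigr)
 \,dV(y,S)\,dV(z,S').
\end{equation}
\end{lemma}
\begin{proof}
Write $\Lambda^kS=\sum_{|I|=k}e_I\otimes e_I$ and
$\Lambda^kS'=\sum_{|J|=k}f_J\otimes f_J$. We have
$\langle e_I,f_J\rangle=c_I\delta_{IJ}$, where $c_I=\prod_{i\in I}c_i$.
Therefore
\[
 \langle\iota_\xi\Lambda^kS,\iota_\xi\Lambda^kS'\rangle
 =\sum_{|I|=k}c_I\langle\iota_\xi e_I,\iota_\xi f_I\rangle
 =\sum_{i=1}^nc_i(\xi\cdot e_i)(\xi\cdot f_i)
   \sum_{|J|=k-1,\ i\notin J}c_J^2 .
\]
Now $w_k=\int_0^1t^{k-1}(1-t)^{n-k}\,dt$ and
\[
 \sum_{k=1}^nt^{k-1}(1-t)^{n-k}\sum_{|J|=k-1,\ i\notin J}c_J^2
 =\prod_{j\ne i}(1-t+tc_j^2)=\pi_i(t).
\]
This proves the formula for $G$. For \eqref{eq:energy-kernel}, insert
\eqref{eq:DK-Fourier} and \eqref{eq:G} in the right side and use Fubini's
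theorem.
\end{proof}

\subsection{Reflectionless measures}
We use the weak identity of \cite{JNI}, with the conventions of \cite{CLL}.

\begin{definition}\label{def:reflectionless}
Let $\mu$ be a positive Radon measure with $\mu(B(y,r))\le A_0r^n$ for all
$y$ and $r$, whose truncated Riesz transforms are uniformly bounded on
$L^2(\mu)$. For compactly supported Lipschitz functions $f,\eta$ put
\[
 \langle\cR^n(\eta\mu),f\rangle_\mu=\frac12\iint K_n(y-z)
 \bigl(f(y)\eta(z)-f(z)\eta(y)\bigr)\,d\mu(y)\,d\mu(z).
\]
The measure is \emph{reflectionless} if
\begin{equation}\label{eq:reflectionless}
 \langle\cR^n(\eta\mu),f\rangle_\mu
 +\int(1-\eta(z))\Bigl(\int K_n(y-z)f(y)\,d\mu(y)\Bigr)d\mu(z)=0
\end{equation}
whenever $\int f\,d\mu=0$ and $\eta=1$ near $\supp f$.
\end{definition}

Both terms are well defined, because the growth condition gives
\begin{equation}\label{eq:growth}
 \int_{B(y,r)}|y-z|^{1-n}\,d\mu(z)\le CA_0r,\qquad
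 \int_{B(y,r)^c}|y-z|^{-n-1}\,d\mu(z)\le CA_0/r .
\end{equation}

\section{Proof of Theorem~\ref{thm:main}: A positive definite kernel on the Grassmannian}\label{sec:main}
The two sides of \eqref{eq:main} differ by a double integral involving the
matrix
\[
 E(S,S')=\tfrac12(S+S')-G(S,S').
\]
By \eqref{eq:DK}, the integrand is nonnegative if no eigenvalue of $E$
exceeds the fraction $1/(n+1)$ of its trace. The weights $w_k$ were chosen
to make this true.

\subsection{The eigenvalue estimate}
\begin{lemma}\label{lem:key}
Let $\theta=1-\int_0^1\pi(t)\,dt\ge0$. Then
\[
 \tr E(S,S')=(n+1)\theta,\qquad 0\le E(S,S')\le\theta I .
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:kernel},
\[
 E=\sum_{i=1}^n\Bigl[\frac{1-g_i}4(e_i+f_i)\otimes(e_i+f_i)
 +\frac{1+g_i}4(e_i-f_i)\otimes(e_i-f_i)\Bigr].
\]
The vectors $e_i\pm f_i$ are mutually orthogonal, with squared lengths
$2(1\pm c_i)$. So the nonzero eigenvalues of $E$ are among the numbers
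\[
 \beta_i^+=\tfrac12(1-g_i)(1+c_i),\qquad
 \beta_i^-=\tfrac12(1+g_i)(1-c_i).
\]
Since $0\le g_i\le c_i$ and $\beta_i^+-\beta_i^-=c_i-g_i$, we have
$0\le\beta_i^-\le\beta_i^+$.

For the trace, write $c_i^2=(1-ts_i^2)-(1-t)s_i^2$. This gives
$\sum_ic_i^2\pi_i=n\pi+(1-t)\pi'$. Integrating by parts,
\[
 \sum_ic_ig_i=(n+1)\int_0^1\pi\,dt-1 .
\]
Hence $\tr E=\sum_i(1-c_ig_i)=(n+1)\theta$.

It remains to prove $\beta_i^+\le\theta$. Fix $i$, and put $c=c_i$ and
$u=1-\pi_i\ge0$. Then $\pi=(1-u)(1-t(1-c^2))$ and
$g_i=c-c\int_0^1u\,dt$, so
\[
 \theta=\frac{1-c^2}2+\int_0^1u\,\bigl(1-t(1-c^2)\bigr)\,dt,\qquad
 \beta_i^+=\frac{1-c^2}2+\frac{c(1+c)}2\int_0^1u\,dt .
\]
Subtracting,
\begin{equation}\label{eq:difference}
 \theta-\beta_i^+=(1-c)\int_0^1u(t)\Bigl(\frac{2+c}2-(1+c)t\Bigr)dt .
\end{equation}
The telescoping identity
\[
 \frac{u(t)}t=\sum_{j\ne i}s_j^2\prod_{l<j,\ l\ne i}(1-ts_l^2)
\]
shows that $u(t)/t$ is nonincreasing on $(0,1]$. The function
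$t(\frac23-t)$ has integral zero on $[0,1]$ and changes sign once, from
positive to negative. Therefore $\int_0^1u(t)(\frac23-t)\,dt\ge0$. We may
thus replace $t$ by $\frac23$ in the last factor of \eqref{eq:difference}
to get a lower bound:
\[
 \theta-\beta_i^+\ge\frac{(1-c)(2-c)}6\int_0^1u\,dt\ge0 . \qedhere
\]
\end{proof}

From Lemma~\ref{lem:key} and \eqref{eq:DK}, for all $z\in\R^d$ and
$0<\alpha\le n$,
\begin{equation}\label{eq:pointwise}
 \tr\bigl(E(S,S')\,DK_{\alpha,\eps}(z)\bigr)
 \ge\frac{(n-\alpha)\,\theta}{(|z|^2+\eps^2)^{(\alpha+1)/2}}\ge0 .
\end{equation}

\subsection{The inequality and its sharpness}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The kernel $DK_{\alpha,\eps}$ is bounded and even. Symmetrizing the left
side of \eqref{eq:main} and subtracting \eqref{eq:energy-kernel} gives the
identity
\[
 \delta V(\cR^\alpha_\eps\mu)-\sD_{\alpha,\eps}(V)
 =\iint\tr\bigl(E(S,S')\,DK_{\alpha,\eps}(y-z)\bigr)\,dV(y,S)\,dV(z,S').
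\]
The right side is nonnegative by \eqref{eq:pointwise}, since $V\ge0$. It
vanishes if the plane is constant, because $E(S,S)=0$.

Now let $\alpha>n$. Let $\be_1,\dots,\be_d$ be the standard basis, let
$P=\R^n\times\{0\}$, and let $S$ be the span of
$\be_1,\dots,\be_{n-1},\be_{n+1}$. With $D_R=P\cap B(0,R)$ and $h,\tau>0$,
consider
\[
 V_R=\cH^n|_{D_R}\otimes\delta_P
 +\tau\,\cH^n|_{D_R+h\be_{n+1}}\otimes\delta_S ,
\]
with weight $\mu_R$. On each translate of $P$ the kernel
$DK_{\alpha,\eps}$ is integrable, and derivatives of $K_{\alpha,\eps}$
along $P$ have integral zero. By dominated convergence,
\[
 \lim_{R\to\infty}\frac{\delta V_R(\cR^\alpha_\eps\mu_R)}{\cH^n(D_R)}
 =\tau k(h)+\tau^2k(0),
\]
where, for a constant $c>0$,
\[
 k(h)=\frac d{dh}\int_{\R^n}\frac{h\,dx}{(|x|^2+h^2+\eps^2)^{(\alpha+1)/2}}
 =c\,\frac{\eps^2-(\alpha-n)h^2}{(h^2+\eps^2)^{(\alpha-n+3)/2}} .
\]
Choose $h$ with $k(h)<0$, then $\tau$ small, then $R$ large.
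\end{proof}

\begin{remark}
If $d=n+1$, Lemma~\ref{lem:key} forces $E=\theta I$. For $\alpha=n$ and
$\eps=0$ the left side of \eqref{eq:pointwise} then vanishes for every
$z\ne0$. This reflects the identity \eqref{eq:codim-one}, and shows that
the lemma has no slack.
\end{remark}

\section{Proof of Theorem~\ref{thm:universal} and Theorem~\ref{thm:reflectionless}: Curvature bounds}\label{sec:curvature}
The left side of \eqref{eq:main} is the first variation applied to the
Riesz transform, and the right side controls the square of the first
variation. We absorb one into the other. For reflectionless measures a
commutator estimate localizes the argument.

\subsection{Absorption of the first variation}
\begin{lemma}\label{lem:duality}
Let $V$ be a compactly supported varifold such that $\delta V$ is a finite
vector measure and $\sD(V)<\infty$. For $F\in C_c\cap H^\kappa$,
\[
 |\delta V(F)|\le(n\sD(V))^{1/2}\|F\|_* .
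\]
\end{lemma}
\begin{proof}
For smooth $F$, Fourier inversion gives
$|\delta V(F)|\le(2\pi)^{-d}\int|\widehat F||\widehat V_1|\,d\xi$. Apply
Cauchy--Schwarz and $w_1=1/n$. In general, the mollifications of $F$
converge uniformly and have no larger norm $\|\cdot\|_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
The divergence theorem gives $\delta V=-(gH_M+\nabla_Mg)\,\cH^n|_M$, a
finite measure carried by $\supp\mu$. Near a point of $\supp\mu$, write $M$
as a graph over its tangent plane and subtract the odd kernel of that
plane. The remainder is $O(|z|^{1-n})$ uniformly in $\eps$. Hence
$\cR^n_\eps\mu\to F$ uniformly on $\supp\mu$. Letting $\eps\downarrow0$ in
\eqref{eq:main} gives $\sD(V)\le\delta V(F)<\infty$, and
Lemma~\ref{lem:duality} concludes the proof.
\end{proof}

\subsection{Localization}
\begin{proof}[Proof of Theorem~\ref{thm:reflectionless}]
The second inequality in \eqref{eq:local} follows from \eqref{eq:growth}.
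For the first, we may assume by translation and scaling that $y_0=0$ and
$r=1$, and we may take $p<\infty$. Write $B_R=B(0,R)$ and
$A^2=\sup_{R\ge1}R^{-n-1}\mathcal I(R)$. Since
$\mu(B_R)^2\le(2R)^{n-1}\mathcal I(R)$, we have $\mu(B_R)\le CAR^n$ for
$R\ge1$.

Fix $\eta\in C_c^\infty(B_5)$ with $0\le\eta\le1$ and $\eta=1$ on $B_4$.
Put $\nu=\eta\mu$ and
\[
 h(y)=\int\bigl(K_n(y-z)-K_n(-z)\bigr)(1-\eta(z))\,d\mu(z),\qquad y\in B_3 .
\]
Then $|D^jh|\le C_jA$ on $B_3$ for all $j\ge0$.

\emph{Step 1: the equation.} Let $p'$ be the exponent conjugate to $p$. For
a measure with polynomial growth, uniform $L^2$ bounds for the truncations
imply uniform $L^{p'}$ bounds \cite{NTrV}. Also $\cR^n_\eps\nu$ differs
from the truncated transform by at most $CA_0$. So $\cR^n_\eps\nu$ is
bounded in $L^{p'}(\mu|_{B_3})$. For Lipschitz $f$ with compact support in
$B_3$, antisymmetrization and \eqref{eq:growth} give
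$\int f\,\cR^n_\eps\nu\,d\mu\to\langle\cR^n(\eta\mu),f\rangle_\mu$. Thus
$\cR^n_\eps\nu$ converges weakly in $L^{p'}(\mu|_{B_3})$. By
\eqref{eq:reflectionless}, the sum of its limit and $h$ annihilates all
such $f$ of mean zero. Hence the limit is $c-h$ for a constant vector $c$.
Taking $f=\chi$,
\begin{equation}\label{eq:c}
 |c|\int\chi\,d\mu\le C\mathcal I(5)+CA\mu(B_2)\le CA^2 .
\end{equation}

\emph{Step 2: the commutator.} Let $\widetilde K$ be $K_n$ multiplied by a
smooth compactly supported function equal to one on $B_7$, and put
\[
 Y(y)=\int\widetilde K(y-z)\bigl(\chi(z)-\chi(y)\bigr)\,d\nu(z).
\]
By \eqref{eq:growth}, $Y\in C_c$, and
$\cR^n_\eps(\chi\mu)-\chi\cR^n_\eps\nu\to Y$ uniformly on $B_2$. Let $q$ be
the Fourier transform of $\widetilde K$, and write
$\langle\xi\rangle=1+|\xi|$. The function $z\otimes\widetilde K(z)$ is a
smooth truncation of a homogeneous function of degree $1-n$, so
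$|Dq(\xi)|\le C\langle\xi\rangle^{-2\kappa}$. Consequently
\[
 \langle\xi\rangle^\kappa|q(\xi)-q(\xi')|
 \le C\langle\xi-\xi'\rangle^{3\kappa+1}\langle\xi'\rangle^{-\kappa}.
\]
Since
$\widehat Y(\xi)=(2\pi)^{-d}\int(q(\xi)-q(\xi'))\widehat\chi(\xi-\xi')
\widehat\nu(\xi')\,d\xi'$, Young's inequality yields
\[
 \|Y\|_{H^\kappa}^2\le C\int|\widehat\nu|^2|\xi|^{-2\kappa}\,d\xi
 =C\iint\frac{d\nu(y)\,d\nu(z)}{|y-z|^{n-1}}\le CA^2 .
\]
Thus $F=Y-\chi h$ lies in $C_c\cap H^\kappa$, and $\|F\|_*\le CA$.

\emph{Step 3: absorption.} By Steps 1 and 2, $\cR^n_\eps(\chi\mu)$
converges weakly to $F+c\chi$ in $L^{p'}(\mu|_{B_2})$. The formula
\[
 \delta(\chi V)(Z)=-\int\chi H\cdot Z\,d\mu-\int S\nabla\chi\cdot Z\,dV
\]
shows that $\delta(\chi V)$ has a density in $L^p(\mu|_{B_2})$. We can
therefore let $\eps\downarrow0$ in Theorem~\ref{thm:main}, applied to
$\chi V$, and obtain
\[
 \sD(\chi V)\le\delta(\chi V)(F)+\int\chi\;c\cdot S\nabla\chi\,dV<\infty .
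\]
By Lemma~\ref{lem:duality} and \eqref{eq:c}, the middle expression is at
most $CA\,\sD(\chi V)^{1/2}+CA^2$. This proves \eqref{eq:local}.

\emph{Step 4: rigidity.} If $\mathcal I(R)=o(R^2)$, then \eqref{eq:local}
gives $\sD(\chi_rV)\to0$ as $r\to\infty$. For $Z\in C_c^\infty$ and large
$r$ we have $\delta V(Z)=\delta(\chi_rV)(Z)$, so Lemma~\ref{lem:duality}
shows that $V$ is stationary. By the monotonicity formula \cite{Allard},
$R^{-n}\mu(B(y_0,R))$ is nondecreasing. If $\mu\ne0$, this forces
$\liminf_{R\to\infty}R^{-n-1}\mathcal I(R)>0$, a contradiction.
\end{proof}

\section{Proof of the Sobolev stability theorem}\label{sec:graph}
We first construct the field \eqref{eq:field} and prove the upper bound by
a dyadic decomposition. For the lower bound we use Lemma~\ref{lem:key}
relative to the flat background, and recover the graph and its density from
the term $k=n$ of the energy. Throughout, $W=(D\varphi,\rho)$, and
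constants depend only on $n,d,L,c_0,C_0$.

\subsection{The upper bound}
Take a smooth radial partition of unity $\psi_j(z)=\psi(2^{-j}z)$,
$j\in\mathbb Z$, on $\R^n\setminus\{0\}$, with $\psi$ supported in
$\frac14\le|z|\le1$. Let $\bT_j$ be the integral \eqref{eq:field} with the
factor $\psi_j(z)$ inserted.

\begin{lemma}\label{lem:upper}
Under the hypotheses of Theorem~\ref{thm:graph}, the series
$\bT=\sum_j\bT_j$ converges in $L^2+L^\infty$, and
$[\bT]_{1/2}\le C[W]_{1/2}$. If $(\varphi_i,\rho_i)\to(\varphi,\rho)$ in
$H^{3/2}\times H^{1/2}$ with uniform bounds \eqref{eq:class}, then
$[\bT(\varphi_i,\rho_i)-\bT(\varphi,\rho)]_{1/2}\to0$.
\end{lemma}
\begin{proof}
Put $\omega_j=\sup_{|h|\le2^j}\|W(\cdot+h)-W\|_2$. Plancherel's theorem
gives $\sum_j2^{-j}\omega_j^2\le C[W]_{1/2}^2$. With
$Q=\int_0^1D\varphi(x-tz)\,dt$, we have for almost every $x$
\begin{align*}
 \bT_j(x)&=\int\psi_j(z)K_n(z,Qz)\,a(x-z)\,dz,\\
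 \partial_l\bT_j(x)&=\int\bigl[\partial_l\psi_j(z)K_n(z,Qz)
   +\psi_j(z)DK_n(z,Qz)\,\partial_lX(x)\bigr]a(x-z)\,dz .
\end{align*}
Replace $Q$ by $D\varphi(x)$ and $a(x-z)$ by $a(x)$. The first integrand
becomes odd and the second becomes a derivative in $z_l$, so both integrals
vanish. The integrands are Lipschitz in $(Q,a)$, with constants $C2^{-jn}$
and $C2^{-j(n+1)}$. Minkowski's inequality therefore gives
\begin{equation}\label{eq:pieces}
 \|\bT_j\|_2+2^j\|D\bT_j\|_2\le C\omega_j .
\end{equation}
In particular $\sum_{j<0}\bT_j$ converges in $L^2$. The function $\varphi$
is bounded, being Lipschitz and square integrable. Comparison with the odd
kernel $K_n(z,0)$ gives
$\|\bT_j\|_\infty\le C2^{-j}\|\varphi\|_\infty+C2^{-jn/2}\|\rho\|_2$, so
$\sum_{j\ge0}\bT_j$ converges uniformly.

For any series $F=\sum F_j$ converging in $L^2_{\rm loc}$, put
$b_j=2^{-j/2}(\|F_j\|_2+2^j\|DF_j\|_2)$. Then
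\[
 2^{-l/2}\sup_{|h|\le2^l}\|F(\cdot+h)-F\|_2\le2\sum_j2^{-|l-j|/2}b_j ,
\]
and hence $[F]_{1/2}\le C\|b\|_{\ell^2}$. With \eqref{eq:pieces}, this
proves the upper bound.

For continuity, apply the same inequality to
$F_j=\bT_j(\varphi_i,\rho_i)-\bT_j(\varphi,\rho)$. For fixed $j$ the
formulas above give $b_j\le C2^{-j/2}\|W_i-W\|_2\to0$. By
\eqref{eq:pieces}, the sequence $b$ is bounded by the fixed square summable
sequence $C2^{-j/2}\omega_j$ plus a sequence of $\ell^2$ norm at most
$C[W_i-W]_{1/2}$. So $\|b\|_{\ell^2}\to0$.
\end{proof}

\subsection{A trace estimate}
\begin{lemma}\label{lem:trace}
Let $f\in C_c^\infty(\R^n)$ and $\nu=X_\#(f\,dx)$. Then
\[
 \int_{\R^n}|\widehat f(\zeta)|^2|\zeta|^{-1}\,d\zeta
 \le C\int_{\R^d}|\widehat\nu(\xi)|^2|\xi|^{-2\kappa}\,d\xi .
\]
\end{lemma}
\begin{proof}
Let $\eta_r$ be a radial mollifier on $\R^n$ supported in $|x|\le r$, and
let $\vartheta\in C_c^\infty(\R^m)$ equal one on the ball of radius $L$.
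For $h\in C_c^\infty(\R^n)$ define, on $\R^n\times\R^m$,
\[
 \Phi(y',y'')=\int h(x)\,\eta_r(y'-x)\,
 \vartheta\Bigl(\frac{y''-\varphi(x)}r\Bigr)dx .
\]
Then $\Phi\circ X=h*\eta_r$, and $\Phi$ vanishes unless
$|y''-\varphi(y')|\le Cr$. For $0\le j\le m+1$, the quantity
$r^j|D^j\Phi|$ is at most a constant times the mean of $|h|$ over
$B(y',r)$. Hence $r^j\|D^j\Phi\|_2\le Cr^{m/2}\|h\|_2$. Since
$\int(f*\eta_r)h\,dx=\int\Phi\,d\nu$, duality gives
\[
 \|f*\eta_r\|_2^2\le Cr^m\int|\widehat\nu(\xi)|^2(1+r|\xi|)^{-2m-2}\,d\xi .
\]
Integrate over $0<r<\infty$ and use Plancherel's theorem on the left.
\end{proof}

\subsection{The lower bound}
\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Cutting off and mollifying approximates $(\varphi,\rho)$ in
$H^{3/2}\times H^{1/2}$ and preserves \eqref{eq:class}, with $L+1$ in place
of $L$. By Lemma~\ref{lem:upper}, it suffices to prove
$[W]_{1/2}\le C[\bT]_{1/2}$ for $\varphi,\rho\in C_c^\infty$.

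Let $V$ be the varifold given by $\mu$ and the tangent planes of the graph.
Put $P=\R^n\times\{0\}$, $\mu_0=\cH^n|_P$ and $V_0=\mu_0\otimes\delta_P$.
Then $\sigma=V-V_0$ is a finite signed measure with compact support. Write
$K_\eps=K_{n,\eps}$ and
\[
 F_\eps=K_\eps*\mu_0+K_\eps*(\mu-\mu_0),
\]
where the first integral is truncated symmetrically at infinity. It
vanishes on $P$. We have $DF_\eps=DK_\eps*\mu$, and at infinity
$F_\eps\circ X=O(|x|^{-n})$ and $D(F_\eps\circ X)=O(|x|^{-n-1})$. As in the
proof of Theorem~\ref{thm:universal}, $F_\eps\circ X\to\bT$ locally
uniformly. Also $\bT=O(|x|^{-n})$, so $\bT\in L^2$.

\emph{Step 1: the inequality relative to $V_0$.} We claim that
\begin{equation}\label{eq:relative}
 \sD_{n,\eps}(\sigma)\le\int\dv_SF_\eps\,dV .
\end{equation}
Let $\mathsf b,\mathsf g,\mathsf e$ be the bilinear forms whose kernels at
$((y,S),(z,S'))$ are the traces of $DK_\eps(y-z)$ against $S$, $G(S,S')$
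and $E(S,S')$. They converge absolutely when one argument is $\sigma$ and
the other is $\sigma$ or $V_0$. For $f\in P$ and every $y$,
\begin{equation}\label{eq:flat-zero}
 \int DK_\eps(y-z)f\,d\mu_0(z)=0 .
\end{equation}
Together with the formula for $G$ in Lemma~\ref{lem:kernel}, this gives
$\mathsf g(\sigma,V_0)=0$. The kernel of $\mathsf e$ is nonnegative by
\eqref{eq:pointwise}, and it vanishes $V_0\otimes V_0$-almost everywhere.
Hence
\begin{align*}
 0\le\mathsf e(V,V)&=\mathsf e(\sigma,\sigma)+2\mathsf e(\sigma,V_0)\\
 &=\mathsf b(\sigma,\sigma)+\mathsf b(\sigma,V_0)+\mathsf b(V_0,\sigma)
 -\sD_{n,\eps}(\sigma).
\end{align*}
By \eqref{eq:flat-zero}, $\dv_P(K_\eps*\mu_0)=0$. So the three terms
involving $\mathsf b$ add up to the right side of \eqref{eq:relative}.

\emph{Step 2: the right side.} Let $(\mathfrak g^{jl})$ be the inverse of
the matrix $(\partial_jX\cdot\partial_lX)$, and put
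\[
 Z^l=a\sum_j\mathfrak g^{jl}\partial_jX-\be_l\in C_c^\infty(\R^n;\R^d).
\]
Each $Z^l$ is a smooth function of $W$, so $[Z^l]_{1/2}\le C[W]_{1/2}$. In
graph coordinates,
\[
 \int\dv_SF_\eps\,dV=\sum_l\int(Z^l+\be_l)\cdot\partial_l(F_\eps\circ X)\,dx
 =-\sum_l\int\partial_lZ^l\cdot(F_\eps\circ X)\,dx .
\]
The terms with $\be_l$ vanish by the decay of $F_\eps\circ X$. Let
$\eps\downarrow0$ in \eqref{eq:relative}. Plancherel's theorem and
Cauchy--Schwarz give
\begin{equation}\label{eq:D-upper}
 \sD(\sigma)\le C[W]_{1/2}[\bT]_{1/2}.
\end{equation}

\emph{Step 3: the left side.} Write
$\partial_1X\wedge\dots\wedge\partial_nX=J\tau$ with $J>0$ and $|\tau|=1$,
and put $\Psi=a\tau/J$. Let $X_0$ and
$\Psi_0=\be_1\wedge\dots\wedge\be_n$ be the corresponding objects for
$V_0$. On the graph, $\iota_\xi\Lambda^nS=(\iota_\xi\tau)\otimes\tau$. The
component of $\iota_\xi\tau$ along the wedge product of the $\be_j$ with
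$j\le n$, $j\ne l$, is $\pm J^{-1}\xi\cdot\partial_lX$. Up to sign, the
corresponding component of $\widehat\sigma_n(\xi)$ is therefore
\[
 \int\bigl[e^{-i\xi\cdot X}(\xi\cdot\partial_lX)\Psi
 -e^{-i\xi\cdot X_0}\xi_l\Psi_0\bigr]dx
 =-i\int e^{-i\xi\cdot X}\partial_l\Psi\,dx .
\]
The equality holds because $e^{-i\xi\cdot X}\Psi-e^{-i\xi\cdot X_0}\Psi_0$
has compact support. These $n$ components are orthogonal, and $w_n=1/n$.
Applying Lemma~\ref{lem:trace} to the coordinates of $\partial_l\Psi$ and
summing over $l$, we obtain
\[
 [\Psi]_{1/2}^2\le C\sD(\sigma).
\]
Finally, $\Psi^\circ:=\langle\Psi,\Psi_0\rangle=a/J^2$ is bounded below by
a positive constant, and $|\Psi|\le C_0$. We have $a=|\Psi|^2/\Psi^\circ$,
and each entry of $D\varphi$ is, up to sign, a coordinate of
$\Psi/\Psi^\circ$. So $W$ is a Lipschitz function of $\Psi$, and
$[W]_{1/2}^2\le C\sD(\sigma)$. With \eqref{eq:D-upper}, this proves the
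theorem.
\end{proof}

\section{Mean curvature flow and stationary varifolds}\label{sec:geometric}
We end with two consequences of Theorem~\ref{thm:main} whose statements do
not mention the Riesz transform. Here $n\ge2$, $0<p\le n-1$, and
$k_\eps(z)=(|z|^2+\eps^2)^{-p/2}$, so that
$\nabla k_\eps=-pK_{p+1,\eps}$. The Riesz capacity
$\operatorname{Cap}_p$ of a compact set is the reciprocal of the infimum of
$\iint|y-z|^{-p}\,d\mu\,d\mu$ over the probability measures on it.

\begin{corollary}\label{cor:MCF}
Let $M_t$ be a smooth mean curvature flow of closed immersed
$n$-dimensional submanifolds of $\R^d$. For $0<p\le n-1$, the function
$t\mapsto\operatorname{Cap}_p(M_t)$ is nonincreasing.
\end{corollary}
\begin{proof}
Fix $t_1<t_2$ and a probability measure $\mu_{t_2}$ on $M_{t_2}$, and lift
it to the underlying manifold. Transport it backward in time by the adjoint
of the heat evolution of the induced metrics. This gives probability
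measures $\mu_t$ on $M_t$ and, with the tangent planes, varifolds $V_t$. A
smooth function $\phi$ on $\R^d$ satisfies
$(\partial_t-\Delta_{M_t})\phi=-\tr(S\,D^2\phi)$ along the flow, where $S$
is the tangent plane. Hence
$\frac d{dt}\int\phi\,d\mu_t=-\delta V_t(\nabla\phi)$, and
\[
 \frac d{dt}\iint k_\eps(y-z)\,d\mu_t(y)\,d\mu_t(z)
 =2p\,\delta V_t(\cR^{p+1}_\eps\mu_t)\ge0
\]
by Theorem~\ref{thm:main}. Integrate over $[t_1,t_2]$, let
$\eps\downarrow0$, and take the infimum over $\mu_{t_2}$.
\end{proof}

\begin{corollary}\label{cor:stationary}
If an $n$-varifold $V$ with weight $\mu$ is stationary in $B(0,4)$, then
$\sD(\chi V)\le C\mu(B(0,4))^2$, with $C$ depending only on $n,d,\chi$.
\end{corollary}
\begin{proof}
Take $p=n-1$ and $U=k_\eps*(\chi\mu)$. The monotonicity formula gives
$U\le C\mu(B(0,4))$ on $B(0,2)$. Testing stationarity with
$\chi\nabla U-U\nabla\chi$, we get from Theorem~\ref{thm:main}
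\[
 (n-1)\sD_{n,\eps}(\chi V)\le-\int\chi\tr(S\,D^2U)\,dV
 =-\int U\tr(S\,D^2\chi)\,dV\le C\mu(B(0,4))^2 .
\]
Let $\eps\downarrow0$.
\end{proof}

Thus the vanishing of the first variation implies a local bound for all $n$
terms of the curvature energy, with no assumption of smoothness,
integrality or rectifiability.

\end{document}
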